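\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\rn{\mathbb{R}^n}
\def\rnp{\mathbb{R}^n_+}
\def\rr{\mathbb{R}}
\def\eps{\varepsilon}
\def\Omp{\overline{\Omega}\setminus\{0\}}
\def\cC{\mathcal{C}}
\def\cS{\mathcal{S}}
\def\cL{\mathcal{L}}
\def\cG{\mathcal{G}}
\def\cF{\mathcal{F}}
\def\cO{\mathcal{O}}
\def\cK{\mathcal{K}}
\def\cA{\mathcal{A}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}

\title[Infinitely many solutions to the Li--Lin problem]{Infinitely many positive solutions and sharp a priori bounds for the Li--Lin problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J91; Secondary 35B33, 35B44, 35B45, 47H11}

\begin{document}

\begin{abstract}
Let $\Omega\subset\rn$ ($n\geq 3$) be a smooth bounded domain whose mean curvature at $0\in\partial\Omega$ is negative. We study the Dirichlet problem of Li and Lin, $-\Delta u=|x|^{-s}u^{2^\star(s)-1}-\lambda|x|^{-\sigma}u^q$. Here $0\leq\sigma<s<2$, $2^\star(s):=2(n-s)/(n-2)$ and $2^\star(s)-1<q<2^\star(\sigma)-1$. When $q>(n-2\sigma)/(n-2)$, we prove that there are infinitely many positive solutions of finite energy for every fixed small $\lambda>0$. They are towers of arbitrarily many bubbles, and they accumulate at a solution of infinite energy. The range of $q$ is sharp: for all the other exponents and small $\lambda$, the positive solutions are uniformly bounded. The construction uses neither uniqueness nor nondegeneracy of the bubbles.
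\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega$ be a smooth bounded domain of $\rn$, $n\geq3$, with $0\in\partial\Omega$. We write $2^\star(s):=\frac{2(n-s)}{n-2}$ for the Hardy--Sobolev exponent and fix
$$0\leq\sigma<s<2,\qquad p:=2^\star(s)-1<q<2^\star(\sigma)-1.$$
For $\lambda>0$, we consider the problem
\begin{equation}\label{eq:u}
-\Delta u=\frac{u^{p}}{|x|^s}-\lambda\frac{u^q}{|x|^\sigma}\ \hbox{ in }\Omega,\qquad u>0\ \hbox{ in }\Omega,\qquad u\in H^1_0(\Omega).
\end{equation}
The mean curvature of $\partial\Omega$ at $0$ is denoted by $H(0)$, with the sign that makes it positive for a ball. We ask how many solutions \eqref{eq:u} has, and whether they obey an a priori bound.

\medskip\noindent When $\lambda=0$, solvability depends on the geometry of $\partial\Omega$ at the origin. Star-shaped domains carry no solution, whereas Ghoussoub--Robert \cite{gr1,gr2}, after Ghoussoub--Kang \cite{gk}, found one whenever $H(0)<0$. Under the same condition, Li--Lin \cite{ll} solved equations with two Hardy--Sobolev terms in which the higher power is a source. They left open the case in which the higher power is an absorption \cite[Remark 1.2]{ll}, and singled out \eqref{eq:u} with $\sigma=0$ and $\lambda=1$. This is now called the Li--Lin problem.

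\medskip\noindent For $H(0)<0$, Cerami--Zhong--Zou \cite{czz} obtained a solution for small $\lambda$, and for almost every $\lambda$ in a restricted range of $q$. Tang--Tang \cite{tt} proved nonexistence for large $\lambda$ at the endpoint $q=2^\star(\sigma)-1$. Very recently, He--Lv \cite{hl} identified the exponent that governs solvability, namely
$$q_\sharp:=\frac{n-2\sigma}{n-2}.$$
There is a solution for every $\lambda>0$ when $q<q_\sharp$, and there is none for large $\lambda$ when $q>q_\sharp$ (see also Tang--Lv \cite{tl}). As far as we know, the number of solutions and the validity of a priori bounds have remained open for $q>q_\sharp$. This range contains all admissible exponents if $s-\sigma\leq1$.

\medskip\noindent We show that the solution set is infinite and unbounded in this range for all small $\lambda$. To explain why, we set
\begin{equation}\label{def:kappa}
\kappa:=\frac{n-2}{2}\left(2^\star(\sigma)-1-q\right)\in(0,2),\qquad\hbox{so that}\qquad q>q_\sharp\iff\kappa<1.
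\end{equation}
Call a bubble a positive finite-energy solution of $-\Delta U=|x|^{-s}U^p$ in a half-space, with zero boundary values. Formally, three terms affect the energy of a bubble placed at a small scale $r$. Up to positive constants, the curvature contributes $H(0)r$, the absorption contributes $\lambda r^\kappa$, and another bubble at a scale $R\gg r$ contributes $-(r/R)^{n/2}$. If $\kappa<1$ and $\lambda$ is small, the first two terms hold one bubble in equilibrium. The last two then hold a second bubble inside the first, a third inside the second, and so on, with no further restriction on $\lambda$.

\begin{defi}
A solution $u$ of \eqref{eq:u} is a tower of height $k$, with constant $C$, if there are radii $r_1,\dots,r_k>0$ with $r_{j+1}\leq r_j/2$ such that
$$|x|^{\frac{n-2}{2}}u(x)\leq C\sum_{j=1}^k\left(\frac{r_j|x|}{r_j^2+|x|^2}\right)^{\frac{n-1}{2}}\hbox{ in }\Omega,\qquad \sup_{|x|=r_j}|x|^{\frac{n-2}{2}}u(x)\geq\frac1C\ \hbox{ for all }j.$$
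\end{defi}

\noindent Our main result is that towers of all heights coexist.

\begin{thm}\label{thm:1}
Assume that $H(0)<0$ and $q>q_\sharp$. There exist $\lambda_0,C>0$ such that, for every $\lambda\in(0,\lambda_0)$ and every integer $k\geq1$, problem \eqref{eq:u} has a solution $u_k$ which is a tower of height $k$ with constant $C$ and satisfies
$$\frac kC\leq\int_\Omega|\nabla u_k|^2\,dx\leq Ck,\qquad r_{j+1}\leq Cr_j^{1+1/C}\quad(1\leq j<k).$$
In particular, \eqref{eq:u} has infinitely many solutions, and $\sup_\Omega u_k\to+\infty$ as $k\to+\infty$.

\smallskip\noindent Moreover, a subsequence of $(u_k)$ converges in $C^2_{\rm loc}(\Omp)$ to a positive solution $u_\infty$ of the same equation, which has infinite energy and satisfies
$$0=\liminf_{r\to0}\,\sup_{|x|=r}|x|^{\frac{n-2}{2}}u_\infty(x)<\limsup_{r\to0}\,\sup_{|x|=r}|x|^{\frac{n-2}{2}}u_\infty(x)<+\infty.$$
\end{thm}

\noindent The second theorem shows that the condition on $q$ cannot be relaxed. No bound on the energy is assumed in it.

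\begin{thm}\label{thm:2}
Assume that $H(0)<0$, and let $\Lambda>0$. There is $c=c(n,s,\sigma)>0$ such that the solutions of \eqref{eq:u} with $\lambda\in(0,\Lambda]$ form a bounded subset of $L^\infty(\Omega)$ in each of the following cases:

\smallskip$\bullet$ $q<q_\sharp$,

\smallskip$\bullet$ $q=q_\sharp$ and $\Lambda\leq c|H(0)|$.
\end{thm}

\noindent Thus, for small $\lambda$, a priori bounds hold if and only if $q\leq q_\sharp$. Together with \cite{czz,hl}, the two theorems give the following description of the solution set when $H(0)<0$.

\begin{center}
\medskip
\begin{tabular}{|c|c|c|}
\hline
{\bf Exponent} & $\lambda$ small & $\lambda$ large\\
\hline
$q<q_\sharp$ & nonempty and bounded & nonempty and bounded\\
\hline
$q>q_\sharp$ & infinite and unbounded & empty\\
\hline
\end{tabular}
\medskip
\end{center}

\noindent{\it Remark:} Problem \eqref{eq:u} with $\lambda=1$ in $\eps\Omega$ is equivalent to \eqref{eq:u} with $\lambda=\eps^\kappa$ in $\Omega$. Hence, if $q>\frac{n}{n-2}$ and $H(0)<0$, the model equation of Li and Lin has infinitely many positive solutions in every sufficiently small dilate of $\Omega$. We do not determine the best value of $\lambda_0$.

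\medskip\noindent In the proof of Theorem \ref{thm:1}, we first freeze the $k$ scales, at the price of $k$ Lagrange multipliers. The frozen problem has Leray--Schauder degree $\pm1$. To see this, we deform $u^p$ into a nonlocal nonlinearity whose only bubble solves an ODE, and we show that the bubbles stay in a compact set along the way. We then read the signs of the multipliers from the Pohozaev identity, and a second degree argument finds scales at which they all vanish. We never linearize at a true bubble, and the estimates are uniform in $k$.

\medskip\noindent Singular solutions made of infinitely many bubbles at an interior point appear in Chen--Lin \cite{cl} and in C\^{\i}rstea--Robert \cite{cr}, and radial ones were constructed by C\^{\i}rstea--Robert--V\'etois \cite{crv}. We evaluate the Pohozaev integral at a neck as in Korevaar--Mazzeo--Pacard--Schoen \cite{kmps}, and we balance it against the absorption as in \cite{cr}. Finite towers are usually built in a parameter range that depends on their height, see del Pino--Dolbeault--Musso \cite{ddm}. For scalar field equations with a slowly decaying potential, Cerami--Passaseo--Solimini \cite{cps} obtained any number of positive bumps by a variational method. Ackermann \cite{ac} used a local degree in place of nondegeneracy to glue bumps in periodic problems. A priori estimates and a Pohozaev identity are also the tools of \cite{hl}, but we use no result of that paper.

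\medskip\noindent Section \ref{sec:lin} sets up coordinates and a linear estimate. Section \ref{sec:lim} treats the limiting equations, and Section \ref{sec:poho} the Pohozaev integral. The frozen problem is studied in Section \ref{sec:I} and its multipliers in Section \ref{sec:II}. Theorems \ref{thm:1} and \ref{thm:2} are proved in Sections \ref{sec:proof} and \ref{sec:bound}.

\medskip\noindent{\bf Notation.} We set
$$m:=\frac{n-2}{2},\qquad\gamma:=\frac n2-\frac14,\qquad\hbox{so that}\qquad\max\{1,m\}<\gamma<\frac n2.$$
Note that $1<p<q<\frac{n+2}{n-2}$. We write $\rnp:=\{x_n>0\}$, $\Sigma:=\mathbb{S}^{n-1}\cap\rnp$ and $\cC:=\rr\times\Sigma$. The first Dirichlet eigenfunction of $\Sigma$, with eigenvalue $n-1$, is $\varphi>0$, normalized by $\int_\Sigma\varphi^2=1$. We put $a_\pm:=\max\{\pm a,0\}$, and $\rr^k$ carries the maximum norm. Constants $C$ never depend on $k$.

\section{Cylindrical coordinates and a weighted estimate}\label{sec:lin}

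\subsection{Coordinates}
After a rotation, $\Omega$ is given near $0$ by $x_n>\phi(x')$, where
$$\phi(x')=\frac12\sum_{i=1}^{n-1}a_ix_i^2+O(|x'|^3),\qquad H(0)=\frac1{n-1}\sum_{i=1}^{n-1}a_i.$$
We put $t:=-\ln|x|$ and, near $0$,
$$\omega:=\frac{(x',x_n-\phi(x'))}{|(x',x_n-\phi(x'))|}=\frac{x}{|x|}+O(|x|).$$
A dilation of $\Omega$ only multiplies $\lambda$ by a constant. We may therefore assume that $(t,\omega)$ is a diffeomorphism from $\{x\in\overline\Omega:0<|x|\leq1\}$ onto $[0,\infty)\times\overline\Sigma$.

\smallskip\noindent To a function $u$ on $\Omp$ we always associate $v:=|x|^mu$, which we also regard as a function of $(t,\omega)$ for $t\geq0$. We define
$$v^*(t):=\sup_{|x|=e^{-t}}|v(x)|,\qquad\bar v(t):=\int_\Sigma v(t,\omega)\varphi(\omega)\,d\omega,\qquad|Dv|:=|x|\,|\nabla v|.$$
With $\cL v:=-|x|^{m+2}\Delta(|x|^{-m}v)$, the equation in \eqref{eq:u} becomes
\begin{equation}\label{eq:v}
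\cL v=v^p-\lambda e^{-\kappa t}v^q.
\end{equation}
For $t\geq0$ we have
\begin{equation}\label{eq:L}
\cL=L+e^{-t}\mathcal R,\qquad L:=-\partial_t^2-\Delta_\Sigma+m^2,
\end{equation}
where $\mathcal R$ is a second order operator whose coefficients are bounded together with their derivatives. Observe that $L(y\varphi)=(-y''+\frac{n^2}{4}y)\varphi$ for $y=y(t)$. We use the same notation on $\rnp$, which is identified with $\cC$ and on which $\cL=L$. Local convergence on $\cC$ is always understood up to the lateral boundary.

\subsection{The Green operator}
Let $G$ be the Dirichlet Green function of $\Omega$ or of $\rnp$, and set
$$\cG h(x):=|x|^m\int G(x,z)|z|^{-m-2}h(z)\,dz.$$
By a {\it weight} we mean a positive function $\varpi$ of $t\in\rr$ whose logarithm is $\gamma$-Lipschitz.

\begin{lem}\label{lem:green}
There is $C_0>0$ such that the following holds for every weight $\varpi$, on $\Omega$ and on $\rnp$.
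\begin{enumerate}
\item[(i)] If $|h|\leq\varpi$, then $|\cG h|\leq C_0\varpi$.
\item[(ii)] If $v=\cG h$ is bounded and $|h|\leq\frac{1}{2C_0}v^*+\varpi$, then $|v|\leq2C_0\varpi$.
\item[(iii)] On $\rnp$, we have $\sup|\cG h|\leq C_0\|h\|_{L^n(\cC)}$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:green}]
The distance from $x$ to the boundary is at most $|x|$. The classical bounds for the Green function \cite{gw} therefore give
$$0\leq G(x,z)\leq C\min\left\{|x-z|^{2-n},\,|x||z||x-z|^{-n}\right\}.$$
With respect to the measure $|z|^{-n}dz$, the kernel of $\cG$ is $|x|^m|z|^mG(x,z)$. Let $t':=-\ln|z|$. The kernel is at most $Ce^{-\frac n2|t-t'|}$ if $|t-t'|\geq1$, and at most $C(|x-z|/|x|)^{2-n}$ otherwise. Since $\gamma<n/2$, this yields (i), and H\"older's inequality yields (iii). For (ii), note that $\varpi+\eps$ is a weight and that $K:=\sup|v|/(\varpi+\eps)$ is finite for $\eps>0$. By (i), $K\leq K/2+C_0$. We then let $\eps\to0$.
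\end{proof}

\noindent If $h$ is bounded, $\cG h$ is the only bounded solution of $\cL v=h$ that vanishes on the boundary away from $0$. Indeed, the difference of two such solutions corresponds to a harmonic function that is $O(|x|^{-m})$, and this is dominated by $\eps(1+|x|^{2-n})$ for every $\eps>0$.

\section{A family of limiting equations}\label{sec:lim}

For $\theta\in[0,1]$, we consider
\begin{equation}\label{eq:lim}
LV=f_\theta(V):=(1-\theta)V_+^p+\theta\,\bar V_+^p\,\varphi\ \hbox{ in }\cC,\qquad V=0\ \hbox{ on }\partial\cC.
\end{equation}
The map $f_\theta$ preserves order, and $|f_\theta(V)|\leq C(V^*)^p$. Multiplying by $\partial_tV$, we see that
$$E_\theta(V):=\frac12\int_\Sigma\left(|\nabla_\Sigma V|^2+m^2V^2-(\partial_tV)^2\right)-\frac{1-\theta}{p+1}\int_\Sigma V_+^{p+1}-\frac{\theta}{p+1}\bar V_+^{p+1}$$
does not depend on $t$. If $V\not\equiv0$ is a solution independent of $t$, testing the equation with $V$ gives
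\begin{equation}\label{E:pos}
E_\theta(V)=\left(\frac12-\frac1{p+1}\right)\int_\Sigma\left(|\nabla_\Sigma V|^2+m^2V^2\right)>0.
\end{equation}
Let $\cS_\theta$ be the set of positive solutions of \eqref{eq:lim} that are even in $t$ and satisfy $V^*(t)\to0$ as $t\to+\infty$. We put $\cS:=\bigcup_{\theta\in[0,1]}\cS_\theta$.

\subsection{Symmetry and compactness}
The last assertion of the next proposition is known \cite{gr1}. We include it because the proof is the same.

\begin{prop}\label{prop:sym}
Let $V$ be a bounded positive solution of \eqref{eq:lim} with $V^*(t)\to0$ as $t\to+\infty$. Then a translate of $V$ belongs to $\cS_\theta$. Every $V\in\cS$ satisfies $\partial_tV<0$ in $(0,\infty)\times\Sigma$. If $V\in\cS_0$, then $U:=|x|^{-m}V$ depends only on $|x'|$ and $x_n$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:sym}]
We use moving planes. Lemma \ref{lem:green}(ii) and elliptic estimates give $V+|DV|\leq C\min\{1,e^{-\gamma t}\}$. In particular $E_\theta(V)=0$. For $\tau\in\rr$ and $t>\tau$, let $w_\tau(t,\omega):=V(2\tau-t,\omega)-V(t,\omega)$. By convexity,
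$$Lw_\tau\geq-C(V^*)^{p-1}\left((w_\tau)_-+\int_\Sigma(w_\tau)_-\,d\omega\right)\geq-Ch_\tau\sup(w_\tau)_-,$$
where $h_\tau:=(V^*)^{p-1}\left(\chi_\tau+\int_\Sigma\chi_\tau\,d\omega\right)$ and $\chi_\tau$ is the indicator function of $\{t>\tau,\ w_\tau<0\}$. The maximum principle gives $(w_\tau)_-\leq C(\cG h_\tau)\sup(w_\tau)_-$. By Lemma \ref{lem:green}(iii),
\begin{equation}\label{small:h}
w_\tau\geq0\ \hbox{ as soon as }\|h_\tau\|_{L^n(\cC)}\hbox{ is small.}
\end{equation}
If $w_\tau\geq0$, then $Lw_\tau\geq0$. In that case either $w_\tau\equiv0$, or $w_\tau>0$ and, by Hopf's lemma, $\partial_tV(\tau,\cdot)<0$.

By \eqref{small:h}, $w_\tau>0$ for large $\tau$. Let $(\tau_0,\infty)$ be the largest open half-line on which this holds. If $\tau_0=-\infty$, then $V$ increases to a positive solution independent of $t$ as $t\to-\infty$, which contradicts \eqref{E:pos}. So $\tau_0$ is finite. If $w_{\tau_0}>0$, dominated convergence gives $\|h_\tau\|_{L^n}\to0$ as $\tau\to\tau_0$, and \eqref{small:h} contradicts the definition of $\tau_0$. Hence $w_{\tau_0}\equiv0$, and the first two assertions follow.

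Now let $V\in\cS_0$. For $\tau>0$, let $x^\tau$ be the reflection of $x$ in $\{x_1=\tau\}$, and put $w:=U(x^\tau)-U(x)$ on $\rnp\cap\{x_1>\tau\}$. Since $|x^\tau|<|x|$ there, $-\Delta w>-p|x|^{-s}U^{p-1}w_-$. Thus $W:=|x|^mw_-$, extended by zero, satisfies $W\leq\cG(pV^{p-1}W)$, and $w>0$ whenever $w\geq0$. The argument above gives $w>0$ for all $\tau>0$. We let $\tau\to0$ and replace $x_1$ by an arbitrary horizontal direction.
\end{proof}

\begin{prop}\label{prop:cpt}
The set $\cS$ is compact in $C^1_{\rm loc}$, and there is $C>0$ such that $V+|DV|\leq Ce^{-\gamma|t|}$ for all $V\in\cS$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:cpt}]
We bound first $\bar V$, then $V$, and then the tails.

\step{1} We claim that $\bar V\leq C$ on $\cS$. By Jensen's inequality,
$$-\bar V''+\frac{n^2}{4}\bar V=g:=\int_\Sigma f_\theta(V)\varphi\geq\frac{\bar V^p}{C}.$$
Let $\zeta$ be a translate of a fixed cutoff function on $\rr$, and let $r:=2p/(p-1)$. Testing with $\zeta^r$ gives $\int g\zeta^r\leq C\int\bar V\zeta^{r-2}\leq C(\int g\zeta^r)^{1/p}$. So the integrals of $g$ over unit intervals are uniformly bounded. The claim follows from $\bar V=\frac1ne^{-\frac n2|\cdot|}*g$.

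\step{2} We claim that $1/C\leq\max V\leq C$ on $\cS$. The lower bound holds because $\max V\leq C(\max V)^p$ by Lemma \ref{lem:green}(i). Suppose that $V_l\in\cS_{\theta_l}$ and $M_l:=\max V_l\to+\infty$. The nonlocal term in \eqref{eq:lim} is bounded by Step 1. If $(1-\theta_l)M_l^{p-1}\to+\infty$, rescaling at a maximum point produces a bounded positive solution of $-\Delta U=U^p$ in $\rn$, or in a half-space with zero boundary values. Gidas--Spruck \cite{gs} rule out both. Otherwise, a subsequence of $V_l/M_l$ converges in $C^1_{\rm loc}$ to a function $W\geq0$ with $W^*(0)=1$ and $\bar W\equiv0$, which is absurd.

\step{3} Any sequence $V_l\in\cS_{\theta_l}$ now has a subsequence converging in $C^1_{\rm loc}$ to a positive solution $V$ of \eqref{eq:lim} for some $\theta$. This limit is even, nonincreasing for $t>0$, and has $E_\theta(V)=0$. By \eqref{E:pos}, it tends to $0$ as $t\to+\infty$, so $V\in\cS_\theta$. This gives compactness. By monotonicity, it also shows that $V^*(t)\to0$ as $|t|\to\infty$ uniformly on $\cS$. The decay estimate follows from Lemma \ref{lem:green}(ii) and elliptic theory.
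\end{proof}

\subsection{Fixing the translations}
We choose once and for all $Z\in C^\infty_c((-1,1)\times\Sigma)$, not identically zero, odd in $t$ and nonnegative for $t>0$. For $V\in\cS$ we have $\int_\cC V\partial_tZ=-\int_\cC Z\partial_tV>0$. By compactness, we can fix $\delta\in(0,1)$ such that, for all $V\in\cS$,
\begin{equation}\label{def:delta}
V\geq2\delta\ \hbox{ on }\operatorname{supp}Z,\qquad\int_\cC W\partial_tZ>0\ \hbox{ whenever }|W-V|\leq\delta.
\end{equation}

\begin{lem}\label{lem:iso}
Let $\alpha\in\rr$, and let $W$ vanish on $\partial\cC$ and satisfy
$$LW=f_\theta(W)+\alpha Z,\qquad\int_\cC ZW=0,\qquad|W-V|\leq\delta e^{-m|t|}\ \hbox{ for some }V\in\cS.$$
Then $\alpha=0$ and $W\in\cS_\theta$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:iso}]
Testing the equation with $\partial_tW$ gives $\alpha\int_\cC W\partial_tZ=0$. By \eqref{def:delta}, $\alpha=0$ and $W\not\equiv0$, so $W=\cG f_\theta(W)>0$. Proposition \ref{prop:sym} shows that $W=V_0(\cdot-\tau)$ with $V_0\in\cS_\theta$. Finally,
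$$0=\int_\cC ZW=\int_{t>0}Z(t,\omega)\left(V_0(t-\tau,\omega)-V_0(t+\tau,\omega)\right)dt\,d\omega,$$
and the right-hand side has the sign of $\tau$. Hence $\tau=0$.
\end{proof}

\noindent Let $Y$ be the unique even positive solution of $-Y''+\frac{n^2}{4}Y=Y^p$ that vanishes at infinity. It decays like $e^{-n|t|/2}$, and so do $Y'$ and $Y''$.

\begin{lem}\label{lem:ode}
We have $\cS_1=\{Y\varphi\}$. If $w$ decays exponentially, vanishes on $\partial\cC$, and satisfies $Lw=pY^{p-1}\bar w\varphi+\alpha Z$ and $\int_\cC Zw=0$, then $w\equiv0$ and $\alpha=0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:ode}]
If $V\in\cS_1$, then $L(V-\bar V\varphi)=0$. So $V=\bar V\varphi$, and $\bar V=Y$. For the second assertion, testing with $Y'\varphi$ gives $\alpha=0$, since $\int_\cC ZY'\varphi<0$. Then $w=\bar w\varphi$, where $\bar w$ is a decaying solution of the linearized ODE. Thus $\bar w$ is a multiple of $Y'$, and the constraint forces $w\equiv0$.
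\end{proof}

\section{The Pohozaev integral at a neck}\label{sec:poho}

In this section, $v=|x|^mu\in C^2(\Omp)$ is positive in $\Omega$, vanishes on $\partial\Omega\setminus\{0\}$, tends to $0$ at the origin, and solves
\begin{equation}\label{eq:g}
\cL v=v^p-\lambda e^{-\kappa t}v^q+g,\qquad g\in C^\infty_c(\Omega).
\end{equation}
Let $\nu$ be the outward unit normal of $\Omega$. For $\tau>0$ and $r:=e^{-\tau}$, we define
\begin{align*}
P(\tau)&:=\int_{\Omega\cap\partial B_r}\left[r\left(\frac{|\nabla u|^2}{2}-\frac{u^{p+1}}{(p+1)r^s}+\frac{\lambda u^{q+1}}{(q+1)r^\sigma}\right)-(r\partial_ru+mu)\partial_ru\right]dS,\\
\cK(\tau)&:=\frac12\int_{\partial\Omega\cap B_r}(x\cdot\nu)|\nabla u|^2\,dS,\qquad
\cA(\tau):=\frac{\kappa}{q+1}\int_{\Omega\cap B_r}e^{-\kappa t}v^{q+1}\frac{dx}{|x|^n}.
\end{align*}
In cylindrical variables, and for bounded $v$ and $\lambda$,
\begin{equation}\label{P:cyl}
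P(\tau)=\frac12\int_{\{\tau\}\times\Sigma}\left(|\nabla_\Sigma v|^2+m^2v^2-(\partial_tv)^2\right)+O\Big(\sup_{t=\tau}\big(e^{-\tau}(v^2+|Dv|^2)+v^{p+1}\big)\Big).
\end{equation}
In particular $P(+\infty)=0$. We multiply the equation for $u$ by $x\cdot\nabla u+mu$ and integrate over $\Omega\cap B_r$. Since $n-s=m(p+1)$ and $n-\sigma=m(q+1)+\kappa$, we obtain the Pohozaev identity
\begin{equation}\label{poho}
P(\tau)=\cK(\tau)+\lambda\cA(\tau)+\int_{\Omega\cap B_r}|x|^{-m-2}g\,(x\cdot\nabla u+mu)\,dx.
\end{equation}

\medskip\noindent We call a sequence $(v_l,\lambda_l,g_l)$ of such solutions {\it controlled} if $v_l+\lambda_l+|g_l|\leq C$ in $\Omega$ and $v_l\geq1/C$ on $\operatorname{supp}g_l$, with $C$ independent of $l$. Then $|\cL v_l|\leq Cv_l$. The Harnack inequality up to the boundary \cite{bcn} and gradient estimates give
\begin{equation}\label{harnack}
\sup_{|t-\tau|\leq1}(v_l+|Dv_l|)\leq C\,\bar v_l(\tau)\quad\hbox{for all }\tau\geq2.
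\end{equation}

\begin{prop}\label{prop:neck}
Let $(v_l,\lambda_l,g_l)$ be controlled. Assume that $t_l\to+\infty$ and that $v_l(\cdot+t_l)\to V\in\cS_0$ in $C^1_{\rm loc}$. Then there exist $C>0$ and $\tau_l\in[t_l/2,t_l)$ with $t_l-\tau_l\to+\infty$ such that, for large $l$,
\begin{gather}
v_l+|Dv_l|\leq Ce^{-\gamma(t_l-t)}\quad\hbox{for }\tau_l\leq t\leq t_l,\label{neck:a}\\
P(\tau_l)\geq-Ce^{-\gamma t_l},\qquad\hbox{and}\quad P(\tau_l)\geq e^{-C(t_l-\tau_l)}\ \hbox{ if }\tau_l>t_l/2,\label{neck:b}\\
\cK(\tau_l)=\left(A(V)H(0)+o(1)\right)e^{-t_l}.\label{neck:c}
\end{gather}
Here $A(V):=\frac14\int_{\partial\rnp}|x'|^2|\nabla U|^2\,dx'$ with $U:=|x|^{-m}V$.
\end{prop}

\noindent By Hopf's lemma and Proposition \ref{prop:cpt}, $A$ has a positive lower bound on $\cS_0$.

\begin{proof}[Proof of Proposition \ref{prop:neck}]
We begin with the regions where $v_l$ is small.

\step{1} We claim that if $\xi_l\to+\infty$ and $\bar v_l(\xi_l)\to0$, then, along a subsequence,
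\begin{equation}\label{harm}
\frac{v_l(\cdot+\xi_l)}{\bar v_l(\xi_l)}\to\left(c_1e^{nt/2}+c_2e^{-nt/2}\right)\varphi\quad\hbox{in }C^2_{\rm loc},\qquad c_1+c_2=1.
\end{equation}
By \eqref{harnack}, these quotients are locally bounded. So $v_l(\cdot+\xi_l)\to0$ locally uniformly, and $g_l(\cdot+\xi_l)$ vanishes on any given compact set for large $l$. By \eqref{eq:L} and Schauder estimates, the quotients converge to some $w\geq0$ with $Lw=0$ in $\cC$ and $w=0$ on $\partial\cC$. A nonnegative harmonic function in $\rnp$ that vanishes on $\partial\rnp\setminus\{0\}$ is a combination of $x_n$ and $x_n|x|^{-n}$. This gives \eqref{harm}. Arguing by contradiction, we deduce that there is $\eps>0$, independent of $l$, such that
\begin{equation}\label{convex}
\bar v_l''(t)\geq\gamma^2\bar v_l(t)\quad\hbox{whenever }t\geq1/\eps\hbox{ and }\bar v_l(t)\leq\eps.
\end{equation}

\step{2} We prove \eqref{neck:a}. Let $\tau_l$ be the smallest $\tau\geq t_l/2$ such that $\bar v_l'\geq0$ on $[\tau,t_l-1]$. Since $\bar V'>0$ on $(-\infty,0)$ and $\bar V(-\infty)=0$, we have $t_l-\tau_l\to+\infty$ and $\bar v_l(\tau_l)\to0$. Fix $R>1$ with $\bar V(-R)<\eps$. For large $l$, \eqref{convex} applies on $[\tau_l,t_l-R]$, where also $\bar v_l'\geq0$. For $t$ in this interval, we get
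$$\bar v_l(t)\cosh\big(\gamma(t_l-R-t)\big)\leq\bar v_l(t_l-R)\leq\eps.$$
Together with \eqref{harnack}, this yields \eqref{neck:a}.

\step{3} We prove \eqref{neck:b}. If $\tau_l=t_l/2$, then $|P(\tau_l)|\leq Ce^{-\gamma t_l}$ by \eqref{P:cyl} and \eqref{neck:a}. If $\tau_l>t_l/2$, then $\bar v_l'(\tau_l)=0$, so \eqref{harm} holds at $\xi_l=\tau_l$ with $c_1=c_2=1/2$. By \eqref{P:cyl},
$$P(\tau_l)=\left(\frac{n^2}{8}+o(1)\right)\bar v_l(\tau_l)^2.$$
Iterating \eqref{harnack} gives $\bar v_l(\tau_l)\geq e^{-C(t_l-\tau_l)}$, and \eqref{neck:b} follows.

\step{4} We prove \eqref{neck:c}. On $\partial\Omega$ we have $x\cdot\nu=\frac12\sum a_ix_i^2+O(|x|^3)$. Hence the part of $\partial\Omega$ where $\xi\leq t\leq\xi+1$ contributes at most
\begin{equation}\label{slice}
Ce^{-\xi}\sup_{\xi\leq t\leq\xi+1}|Dv_l|^2
\end{equation}
to $|\cK|$. We use \eqref{neck:a} and $2\gamma>1$ for $t\leq t_l$, and $|Dv_l|\leq C$ for $t\geq t_l$. After the change of variable $x\mapsto e^{-t_l}x$, dominated convergence gives
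$$e^{t_l}\cK(\tau_l)\to\frac14\sum_{i=1}^{n-1}a_i\int_{\partial\rnp}x_i^2|\nabla U|^2\,dx'.$$
This equals $A(V)H(0)$ by the axial symmetry in Proposition \ref{prop:sym}.
\end{proof}

\section{Towers, Part I: the problem with frozen scales}\label{sec:I}

Throughout Sections \ref{sec:I} and \ref{sec:II}, we take $\lambda\in(0,1]$, $T\geq6$, $k\geq1$ and $d=(d_1,\dots,d_k)\in[T,\infty)^k$. The symbol $o(1)$ stands for a quantity that tends to $0$ as $T\to+\infty$, uniformly in $k$, $d$, $\lambda$ and $\theta$. Likewise, the meaning of ``$T$ large'' does not depend on these parameters. We set
$$t_0:=0,\quad t_j:=d_1+\dots+d_j,\quad\rho(t):=\min_{1\leq j\leq k}|t-t_j|,\quad\|v\|_a:=\sup_\Omega e^{a\rho(t)}|v|.$$
By Lemma \ref{lem:green}(i), $\|\cG h\|_a\leq C_0\|h\|_a$ for $0\leq a\leq\gamma$. We shall often use the inequality
\begin{equation}\label{interp}
\|v\|_m\leq e^{mR}\sup_{\rho(t)\leq R}|v|+e^{-(a-m)R}\|v\|_a\qquad(a>m,\ R>0).
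\end{equation}
We work in $X:=\{|x|^mu:u\in C(\overline\Omega)\}$. For fixed $d$, the norm $\|v\|_m$ is equivalent to $\sup|u|$.

\smallskip\noindent Let $\eta=\eta(t)\in[0,1]$ be smooth, with $\eta=0$ for $t\leq1$ and $\eta=1$ for $t\geq2$. We put $Z_j:=Z(\cdot-t_j)$ and
$$N_\theta(v):=(1-\theta)v_+^p+\theta\eta\,\bar v_+^p\varphi-\lambda e^{-\kappa t}v_+^q.$$
For $(v,\alpha)\in X\times\rr^k$, the frozen problem is $\cF_{\theta,d}(v,\alpha)=0$, where
$$\cF_{\theta,d}(v,\alpha):=\bigg(v-\cG\Big(N_\theta(v)+\sum_{j=1}^k\alpha_jZ_j\Big),\ \Big(\int Z_jv\,dt\,d\omega\Big)_{1\leq j\leq k}\bigg).$$
On bounded subsets of $X$, the function $|x|^{-m-2}N_\theta(v)$ is dominated by a multiple of $|x|^{-s}$, which lies in $L^r(\Omega)$ for some $r>n/2$. So $\cF_{\theta,d}$ is a compact perturbation of the identity, jointly in all the variables and parameters. We define
$$\Theta_d(v,\alpha):=\max\bigg\{|\alpha|,\ \inf_{V_1,\dots,V_k\in\cS}\Big\|v-\eta\sum_{j=1}^kV_j(\cdot-t_j)\Big\|_m\bigg\},\qquad\cO_d:=\{\Theta_d<\delta\}.$$
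By Proposition \ref{prop:cpt}, the sums appearing here are bounded in $\|\cdot\|_\gamma$ independently of $k$ and $d$, and $\Theta_d(v,\alpha)$ is continuous in $(v,\alpha,d)$. The set $\cO_d$ is open and bounded. Finally, we let
$$w_0:=\eta\sum_{j=1}^kY(\cdot-t_j)\varphi.$$

\begin{prop}\label{prop:frozen}
Let $\cF_{\theta,d}(v,\alpha)=0$ and $\Theta_d(v,\alpha)\leq\delta$. Then:
\begin{enumerate}
\item[(i)] $|v|+|Dv|\leq Ce^{-\gamma\rho(t)}$.
\item[(ii)] Along any sequence of such zeros with $T\to+\infty$ and $\theta\to\theta_\infty$, and for any choice of indices $j$, we have $\alpha_j\to0$, and a subsequence of $v(\cdot+t_j)$ converges in $C^1_{\rm loc}$ to an element of $\cS_{\theta_\infty}$.
\item[(iii)] $\Theta_d(v,\alpha)=o(1)$. If $\theta=1$, then also $\|v-w_0\|_m=o(1)$.
\item[(iv)] If $\theta=0$ and $T$ is large, then $v>0$ in $\Omega$, and for every $j$ we have $v^*(t_j)\geq\delta$ and $v\geq\delta$ on $\operatorname{supp}Z_j$.
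\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:frozen}]
We have $\|v\|_m\leq C$, hence $|N_\theta(v)|\leq C(v^*)^p$. By the equation, a bound on $\|v\|_a$ implies a bound on $\|v\|_{\min\{pa,\gamma\}}$. Finitely many iterations and gradient estimates give (i).

For (ii), elliptic estimates let us assume that $v(\cdot+t_j)\to W$ in $C^1_{\rm loc}$ and $\alpha_j\to\alpha_\infty$. Since $t_j\geq T\to+\infty$, the absorption and the term $e^{-t}\mathcal R$ disappear in the limit, and the other centers move to infinity. Since $\cS$ is compact, $(W,\alpha_\infty)$ satisfies the hypotheses of Lemma \ref{lem:iso} with $\theta=\theta_\infty$. This gives (ii).

The indices in (ii) are arbitrary. Therefore $|\alpha|=o(1)$, and there are $V_j\in\cS$ such that $v(\cdot+t_j)-V_j=o(1)$ on every compact set, uniformly in $j$. If $\theta=1$, we can take $V_j=Y\varphi$. Now (iii) follows from (i) and \eqref{interp}.

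The same approximation and \eqref{def:delta} give the two lower bounds in (iv). For $\theta=0$, the function $u\in C(\overline\Omega)$ is then harmonic on $\{u<0\}$ and vanishes on $\partial\Omega$, so $u\geq0$. Since $|\cL v|\leq Cv$, the strong maximum principle gives $v>0$.
\end{proof}

\begin{prop}\label{prop:deg}
If $T$ is large, then $\cF_{0,d}$ has no zero with $\Theta_d=\delta$, and
$$\deg(\cF_{0,d},\cO_d,0)=\pm1.$$
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:deg}]
By Proposition \ref{prop:frozen}(iii), no $\cF_{\theta,d}$ vanishes where $\Theta_d=\delta$. It is thus enough to compute the degree for $\theta=1$. We define $Bw:=p\eta\,\bar w_0^{\,p-1}\bar w\varphi$ and
$$\mathcal M(w,\alpha):=\bigg(w-\cG\Big(Bw+\sum_j\alpha_jZ_j\Big),\ \Big(\int Z_jw\,dt\,d\omega\Big)_j\bigg).$$
This linear map is a compact perturbation of the identity. We equip $X\times\rr^k$ with the norm $\|(w,\alpha)\|:=\max\{\|w\|_m,|\alpha|\}$.

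\step{1} We claim that, for $T$ large,
\begin{equation}\label{invert}
\|(w,\alpha)\|\leq C\|\mathcal M(w,\alpha)\|.
\end{equation}
If not, there is a sequence with $T\to+\infty$, $\|(w,\alpha)\|=1$ and $\|\mathcal M(w,\alpha)\|\to0$. Let $\tilde w:=\cG(Bw+\sum\alpha_jZ_j)$, so that $\|w-\tilde w\|_m\to0$. We have $\|\tilde w\|_a\leq C$ for $a:=\min\{\gamma,m+(p-1)\gamma\}>m$. By \eqref{interp} and elliptic estimates, we can choose indices $j$ such that a subsequence of $(\tilde w(\cdot+t_j),\alpha_j)$ converges locally uniformly to a nonzero limit. This limit decays exponentially and solves the linear problem of Lemma \ref{lem:ode}, a contradiction.

\step{2} We claim that, for $\|w\|_m\leq1$,
\begin{equation}\label{remainder}
\|\cF_{1,d}(w_0+w,\alpha)-\mathcal M(w,\alpha)\|\leq C\|w\|_m^{\min\{p,2\}}+o(1).
\end{equation}
We have $w_0=\cG(\cL w_0)$. By \eqref{eq:L} and the equation for $Y$, the functions $\cL w_0-\eta\bar w_0^{\,p}\varphi$ and $e^{-\kappa t}w_0^q$ are uniformly $o(1)$ and are bounded in $\|\cdot\|_\gamma$. By \eqref{interp}, they are $o(1)$ in $\|\cdot\|_m$. Since $Z$ is odd and $Y$ is even, $\int Z_jw_0=o(1)$. The claim now follows from $(w_0+w)_+^q\leq C(w_0^q+|w|^q)$ and
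$$\left|(\bar w_0+\bar w)_+^p-\bar w_0^{\,p}-p\bar w_0^{\,p-1}\bar w\right|\leq C|\bar w|^{\min\{p,2\}}.$$

\step{3} We fix a small $\delta'\in(0,\delta)$ and then take $T$ large. By \eqref{invert} and \eqref{remainder}, the segment joining $\cF_{1,d}(w_0+w,\alpha)$ to $\mathcal M(w,\alpha)$ avoids $0$ when $\|(w,\alpha)\|=\delta'$. As $\mathcal M$ is injective, $\cF_{1,d}$ has degree $\pm1$ on the ball of radius $\delta'$ centered at $(w_0,0)$. This ball lies in $\cO_d$, and by Proposition \ref{prop:frozen}(iii) it contains all the zeros of $\cF_{1,d}$ in $\cO_d$. We conclude by excision.
\end{proof}

\section{Towers, Part II: the signs of the multipliers}\label{sec:II}

For $(v,\alpha)\in X\times\rr^k$ and $1\leq i,j\leq k$, we define
$$b_j:=\int_\Omega|x|^{-m-2}Z_j\,(x\cdot\nabla u+mu)\,dx,\qquad\beta_i:=\sum_{j=i}^k\alpha_jb_j.$$
The derivative in $b_j$ is taken in the sense of distributions, so these are continuous functions of $(v,\alpha,d)$. At a zero of $\cF_{0,d}$ with $\Theta_d\leq\delta$ and $T$ large, $v$ solves \eqref{eq:g} with $g=\sum\alpha_jZ_j$. Identity \eqref{poho} then reads
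\begin{equation}\label{beta}
\beta_i=P(\tau)-\cK(\tau)-\lambda\cA(\tau)\qquad\hbox{for every }\tau\in(t_{i-1}+1,t_i-1).
\end{equation}

\begin{prop}\label{prop:sign}
Assume that $H(0)<0$. There is $C_1\geq1$ such that, for $T$ large, every zero of $\cF_{0,d}$ with $\Theta_d\leq\delta$ satisfies $b_i>0$ and
\begin{equation}\label{sign}
e^{-C_1d_i}-C_1\lambda e^{-\kappa t_{i-1}}\leq\beta_i\leq C_1e^{-d_i}-\frac{\lambda}{C_1}e^{-\kappa t_i}\qquad(1\leq i\leq k).
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:sign}]
We have $b_i=\int_\cC v(\cdot+t_i)\,\partial_tZ+o(1)$. This is positive for large $T$ by Proposition \ref{prop:frozen}(ii) and \eqref{def:delta}. The two bounds in \eqref{sign} come from two choices of $\tau$ in \eqref{beta}.

\step{1} For the upper bound, we take $\tau:=t_i-d_i/2$. By Proposition \ref{prop:frozen}(i), \eqref{P:cyl} and \eqref{slice},
$$|P(\tau)|\leq Ce^{-\gamma d_i},\qquad|\cK(\tau)|\leq C\int_\tau^\infty e^{-t-2\gamma\rho(t)}\,dt\leq Ce^{-t_i}.$$
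Both are at most $Ce^{-d_i}$. Moreover $\cA(\tau)\geq e^{-\kappa t_i}/C$, because $v\geq\delta$ on $\operatorname{supp}Z_i$.

\step{2} We claim that there is $C>0$ such that, for $T$ large and every $i$,
\begin{equation}\label{claim:low}
P(\tau)-\cK(\tau)\geq e^{-Cd_i}\quad\hbox{for some }\tau\in(t_{i-1}+1,t_i-1).
\end{equation}
Since $\cA(\tau)\leq Ce^{-\kappa t_{i-1}}$, this gives the lower bound. If the claim fails, there is a sequence of zeros and of indices $i$, with $T\to+\infty$, that violates \eqref{claim:low} with constants tending to infinity. By Proposition \ref{prop:frozen}, this sequence is controlled, and we may assume that $v(\cdot+t_i)\to V\in\cS_0$. Let $\tau$ be given by Proposition \ref{prop:neck} at the center $t_i$.

Eventually $\tau\in(t_{i-1}+1,t_i-1)$. This is clear for $i=1$. For $i\geq2$, if $\tau\leq t_{i-1}+1$, then \eqref{neck:a} gives $v^*(t_{i-1}+1)\to0$, which contradicts Proposition \ref{prop:frozen}(ii).

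Since $H(0)<0$ and $\gamma>1$, estimates \eqref{neck:b} and \eqref{neck:c} give $\cK(\tau)<0$ and $P(\tau)-\cK(\tau)\geq e^{-t_i}/C$. If $d_i\geq t_{i-1}$, then $t_i\leq2d_i$, and \eqref{claim:low} holds with a fixed constant. If $d_i<t_{i-1}$, then $\tau>t_{i-1}>t_i/2$, and the second part of \eqref{neck:b} gives $P(\tau)\geq e^{-Cd_i}$. In both cases we reach a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:proof}

Here $H(0)<0$ and $\kappa<1$. We fix $T$ so large that Propositions \ref{prop:frozen}(iv), \ref{prop:deg} and \ref{prop:sign} apply, and we set
$$\lambda_0:=e^{-C_1T}/C_1.$$
Let $\lambda\in(0,\lambda_0)$. Since $\kappa<1$, we can choose $D_1,D_2,\ldots>T$ successively so that
$$C_1^2\,e^{-(1-\kappa)D_i}<\lambda e^{-\kappa(D_1+\dots+D_{i-1})}.$$
Given $k\geq1$, let $Q:=\prod_{i=1}^k(T,D_i)$, and let $d^*$ be the center of $Q$. By \eqref{sign}, every zero of $\cF_{0,d}$ with $d\in\overline Q$ and $\Theta_d\leq\delta$ satisfies
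\begin{equation}\label{faces}
\beta_i>0\ \hbox{ if }d_i=T,\qquad\beta_i<0\ \hbox{ if }d_i=D_i.
\end{equation}
On the bounded open set $\cO:=\{(v,\alpha,d):d\in Q,\ (v,\alpha)\in\cO_d\}$, we consider the homotopy
$$\Phi_\xi(v,\alpha,d):=\Big(\cF_{0,d}(v,\alpha),\ \xi(d-d^*)-(1-\xi)\beta\Big),\qquad\xi\in[0,1].$$
It has no zero on $\partial\cO$: Proposition \ref{prop:deg} excludes $\Theta_d=\delta$, and \eqref{faces} excludes $d\in\partial Q$. The homotopy and reduction properties of the Leray--Schauder degree give
$$\deg(\Phi_0,\cO,0)=\deg(\Phi_1,\cO,0)=\deg(\cF_{0,d^*},\cO_{d^*},0)=\pm1.$$
So $\Phi_0$ has a zero $(v,\alpha,d)\in\cO$. There $\beta=0$, and hence $\alpha=0$ because every $b_j$ is positive. Thus $v$ is a positive solution of \eqref{eq:v}.

\medskip\noindent Let $u_k:=|x|^{-m}v$ and $r_j:=e^{-t_j}$. By Proposition \ref{prop:frozen}(i), $u_k\in H^1_0(\Omega)$ and $\int|\nabla u_k|^2\leq Ck$. By parts (i) and (iv) of the same proposition, $u_k$ is a tower of height $k$ and $\sup u_k\geq\delta e^{mkT}$. Hardy's inequality gives
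$$\int_\Omega|\nabla u_k|^2\,dx\geq m^2\int_\Omega v^2\frac{dx}{|x|^n}\geq\frac kC.$$
Since $\beta_i=0$ and $C_1\lambda\leq1$, the lower bound in \eqref{sign} yields
\begin{equation}\label{gaps}
d_i\geq\kappa t_{i-1}/C_1,\qquad\hbox{that is,}\qquad r_i\leq r_{i-1}^{1+\kappa/C_1}.
\end{equation}

\medskip\noindent We finally let $k\to+\infty$. The numbers $D_i$ do not depend on $k$. Along a diagonal subsequence, each $d_i$ therefore converges, and $u_k$ converges in $C^2_{\rm loc}(\Omp)$ to a solution $u_\infty$. The estimates of Proposition \ref{prop:frozen}(i) and (iv) pass to the limit, now with infinitely many centers $t_j$. So $u_\infty$ is positive, its energy is infinite, and the upper limit in Theorem \ref{thm:1} is positive and finite. By \eqref{gaps}, $d_i\to+\infty$ as $i\to+\infty$, so the lower limit is zero. The proof of Theorem \ref{thm:1} is complete.\qed

\section{The case $q\leq q_\sharp$}\label{sec:bound}

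Let $u$ solve \eqref{eq:u}. By Hardy's inequality, the $H^1$ norm of $v$ on $(\tau-2,\tau+2)\times\Sigma$ tends to $0$ as $\tau\to+\infty$. Both powers in \eqref{eq:v} are Sobolev subcritical. Elliptic regularity therefore gives $v\in C^2(\Omp)$ and $v(x)\to0$ as $x\to0$. We first bound $v$, with no assumption on $\kappa$ or $H(0)$.

\begin{prop}\label{prop:upper}
For every $\Lambda>0$ there is $C>0$ such that $|x|^mu\leq C$ in $\Omega$ for all solutions of \eqref{eq:u} with $\lambda\in(0,\Lambda]$.
\end{prop}

\noindent The proof uses two known facts about bounded positive solutions of
\begin{equation}\label{eq:flat}
-\Delta U=U^p-\mu U^q,\qquad1<p<q<\frac{n+2}{n-2},\quad\mu\geq0.
\end{equation}
In a half-space with zero boundary values, they are strictly increasing in the normal direction (Dancer \cite{da}). In $\rn$, there is none if $\mu=0$ \cite{gs}, and they are constant if $\mu>0$ (see \cite[Section 4]{cr}, where this is deduced from Bianchi \cite{bi} or Li--Zhang \cite{lz}).

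\begin{proof}[Proof of Proposition \ref{prop:upper}]
Suppose that $M_l:=\max v_l=v_l(x_l)\to+\infty$ for solutions $u_l$ with $\lambda_l\leq\Lambda$. We write $\eps_l:=M_l^{-(p-1)/2}$.

\step{1} We claim that, along a subsequence,
\begin{equation}\label{plateau}
\frac{\operatorname{dist}(x_l,\partial\Omega)}{\eps_l|x_l|}\to+\infty,\qquad U_l:=\frac{u_l(x_l+\eps_l|x_l|\,\cdot)}{u_l(x_l)}\to1\ \hbox{ locally uniformly.}
\end{equation}
At the maximum point $x_l$ we have $\cL v_l\geq m^2v_l>0$. By \eqref{eq:v},
\begin{equation}\label{mu}
\mu_l:=\lambda_l|x_l|^\kappa M_l^{q-p}\leq1.
\end{equation}
On compact sets, $U_l\leq1+o(1)$ and $-\Delta U_l=(1+o(1))U_l^p-(1+o(1))\mu_lU_l^q$. By elliptic estimates up to the boundary, $U_l$ converges to a solution $U$ of \eqref{eq:flat} with $0<U\leq U(0)=1$, either in $\rn$ or in a half-space with zero boundary values. The latter is impossible because $U$ has an interior maximum. So the domain is $\rn$ and $U\equiv1$.

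\step{2} We slide a subsolution from $x_l$ to the origin. There are $C_2\geq1$, independent of $l$, and a path in $\Omega$ that starts at $x_l$ and tends to $0$, whose points $z$ satisfy
\begin{equation}\label{path}
|z|\leq C_2|x_l|,\qquad\frac{\operatorname{dist}(z,\partial\Omega)}{|z|}\geq\frac{\operatorname{dist}(x_l,\partial\Omega)}{C_2|x_l|}.
\end{equation}
If $|x_l|\leq1$, we move $\omega$ along a meridian to the pole of $\Sigma$ and then let $t\to+\infty$. If $|x_l|>1$, we first join $x_l$ to a fixed point of $\Omega\cap B_1$, using that $\Omega$ is smooth and connected.

Let $\psi$ be a positive solution of $-\Delta\psi=\frac14\psi^p$ in $B_R$ that vanishes on $\partial B_R$. By scaling, we can choose $R$ so large that $C_2^\kappa(\max\psi)^{q-p}\leq\frac14$. For $z$ on the path, we set
$$\psi_z(x):=M_l|z|^{-m}\,\psi\left(\frac{x-z}{\eps_l|z|}\right)\quad\hbox{on }B_z:=\overline{B_{R\eps_l|z|}(z)}.$$
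For large $l$, \eqref{plateau} and \eqref{path} show that $B_z\subset\Omega$, and $|x|/|z|$ is uniformly close to $1$ on $B_z$. By \eqref{mu} and \eqref{path},
$$-\Delta\psi_z=\frac{\psi_z^p}{4|z|^s}\leq\frac{\psi_z^p}{|x|^s}\left(1-\lambda_l|x|^\kappa(|x|^m\psi_z)^{q-p}\right)=\frac{\psi_z^p}{|x|^s}-\lambda_l\frac{\psi_z^q}{|x|^\sigma}.$$
For $z=x_l$, we have $u_l>\psi_z$ on $B_z$ by \eqref{plateau}. Since $u_l>0=\psi_z$ on $\partial B_z$, the strong maximum principle preserves this inequality along the path. Hence $v_l(z)\geq M_l\psi(0)$ at points $z$ arbitrarily close to $0$. This is impossible, since $v_l$ tends to $0$ at the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $(u_l)$ be solutions with $\lambda_l\in(0,\Lambda]$, and suppose that $\sup u_l\to+\infty$. By Proposition \ref{prop:upper}, the sequence $(v_l,\lambda_l,0)$ is controlled. Fix $\eps>0$ so small that the right-hand side of \eqref{eq:v} is at most $v/(2C_0)$ in absolute value wherever $v\leq\eps$. Let $t_l$ be the smallest nonnegative number such that $v_l^*\leq\eps$ on $[t_l,\infty)$. Lemma \ref{lem:green}(ii) gives
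\begin{equation}\label{tail}
v_l\leq C\min\{1,e^{-\gamma(t-t_l)}\}.
\end{equation}
As $\gamma>m$, this implies $u_l\leq Ce^{mt_l}$, so $t_l\to+\infty$.

A subsequence of $v_l(\cdot+t_l)$ converges in $C^1_{\rm loc}$ to a bounded solution $V\geq0$ of $LV=V^p$ with $V^*(0)=\eps$. It is positive, and it tends to $0$ as $t\to+\infty$ by \eqref{tail}. After adding a constant to $t_l$, we have $V\in\cS_0$ by Proposition \ref{prop:sym}. Let $\tau_l$ be given by Proposition \ref{prop:neck}. Since $\kappa<2<\gamma(q+1)$, estimates \eqref{neck:a} and \eqref{tail} allow us to pass to the limit:
$$e^{\kappa t_l}\cA(\tau_l)\to I(V):=\frac{\kappa}{q+1}\int_\cC e^{-\kappa t}V^{q+1}\,dt\,d\omega.$$
By Proposition \ref{prop:cpt}, $I$ is bounded on $\cS_0$. We multiply \eqref{poho} at $\tau=\tau_l$ by $e^{t_l}$ and use \eqref{neck:b}, \eqref{neck:c} and $\gamma>1$. This gives
$$A(V)|H(0)|\leq\lambda_le^{(1-\kappa)t_l}\left(I(V)+o(1)\right)+o(1).$$
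If $q<q_\sharp$, then $\kappa>1$ and the right-hand side tends to $0$, a contradiction. If $q=q_\sharp$, then $\kappa=1$ and $A(V)|H(0)|\leq\Lambda I(V)$. This contradicts $\Lambda\leq c|H(0)|$ once we fix $0<c<\inf_{\cS_0}A/I$. The condition $\Lambda\leq c|H(0)|$ is unaffected by the dilation made in Section \ref{sec:lin}, since $\lambda$ and $H(0)$ scale in the same way when $\kappa=1$.
\end{proof}

\end{document}
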